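\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{exas}[theorem]{Examples}
\newtheorem{notas}[theorem]{Notations}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\fl}[1]{\langle #1\rangle}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\doc}{\noindent{\em Proof.}\ }
\newcommand{\sqs}{\hspace*{\fill}$\square$\medskip}

\title{{\LARGE\bf A Whitehead-type Characterization Theorem for
Euclidean Spaces and Spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\footnotesize\noindent Four axioms about regions, contact and
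half-spaces are shown to characterize, in every dimension $n\ge 3$, the
local contact algebras of the $n$-sphere and of the open convex subsets
of $\R^n$, together with their flat structure. A parallel axiom leaves
only Euclidean and spherical space. Homogeneity leaves only these two
and hyperbolic space.}
\end{abstract}

{\footnotesize {\em 2020 MSC:} primary 54E05, 51G05; secondary 54F65,
06E15, 52A01, 52C40.}

\section*{Introduction}

By the theorems of de Vries \cite{dV} and Roeper \cite{R}, a locally
compact Hausdorff space can be recovered from its algebra of regular
closed sets, once it is known which of these sets are in contact and
which are bounded. Dimov \cite{D1} extended this to a duality between
all continuous maps of such spaces and suitable morphisms of complete
local contact algebras. These results carry out the first part of
Whitehead's region-based theory of space \cite[Part IV]{W}, the
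construction of points and of topology from connection.

Whitehead's purpose was geometry. In the chapter of \cite{W} on flat
loci he singled out a class of regions, the {\em ovals}, by conditions
on the way they overlap and touch. From them he intended to obtain
straight lines and planes without any appeal to measurement. The duality
does not reach this second part of the theory. It does not say which
algebras correspond to $\R^n$ or $\Sn$, or which properties of regions
force straight lines to exist and to behave as they do in those spaces.

Tarski's geometry of solids \cite{T} is categorical, but it defines
points and then postulates the axioms of Euclidean geometry for them.
Tarski expected that intrinsic properties of solids would give a simpler
system. Sullivan \cite{Su} treated affine geometry in a similar way.
Dimov \cite{D2} described the dual objects of Euclidean spaces and
spheres by explicit constructions. Axioms about half-planes and ovals
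were given by \'Sniatycki \cite{Sn} and by Gerla and Gruszczy\'nski
\cite{GG}; they concern the plane. In three dimensions, Trybus \cite{Tr}
studied region-based affine logics interpreted in a fixed space.

In this paper we give intrinsic axioms for every dimension $n\ge 3$. As
in \cite{Sn}, we take half-spaces as a primitive notion, and their
finite meets play the role of ovals. Informally, the axioms say that

\smallskip
\noindent (W1) finite meets of half-spaces are connected;\\
(W2) there are arbitrarily small and arbitrarily large bounded meets;\\
(W3) only complementary half-spaces touch without overlapping;\\
(W4) a half-space can be turned until it touches a given region.
\smallskip

\noindent They mention no points, lines, order or congruence, and they
contain no countability or Archimedean condition. Our Main Theorem
\ref{main} states that their models are exactly the sphere $\Sn$ and the
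open convex subsets of $\R^n$, with all their ordinary half-spaces. This
characterizes the dual objects of $\R^n$ and $\Sn$ (Corollary
\ref{cortop}). A parallel axiom makes the system categorical for
Euclidean and for spherical space (Corollary \ref{corpar}). The models
in which all half-spaces are alike are precisely the three classical
geometries (Corollary \ref{corhom}). The theorem is false for $n=2$.

Our axioms are not Whitehead's own list, although (W1) and half of (W2)
come from it. Axiom (W4) is a version for regions of the elimination
axiom of oriented matroids, and Lemma \ref{comp} corresponds to their
composition axiom (see \cite{BLSWZ}). Coordinates are introduced by the
classical Theorem \ref{coord}. The work consists in deriving the
hypotheses of that theorem from (W1)--(W4), and in treating the compact
case, to which it does not apply directly.

The following notation is used throughout. The operations of a Boolean
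algebra are $\wedge$, $\vee$ and ${}^*$, and its elements are called
{\em regions}. Closure and interior are denoted by $\cl$ and $\Int$. The
algebra of regular closed subsets of a space $X$ is $RC(X)$, and $CR(X)$
is the set of its compact members. A {\em continuum} is a compact
connected Hausdorff space.

\section{Preliminaries}

\begin{defi}{\rm (\cite{R,D1})}\label{lca}
\rm Let $B$ be a complete Boolean algebra, $\rho$ a symmetric relation
on $B$, and $\BB$ an ideal of $B$, whose elements are called {\em
bounded}. Write $a\ll b$ when $a\rho b^*$ fails. The triple
$(B,\rho,\BB)$ is a {\em complete local contact algebra} (CLCA) if:

\smallskip
\noindent(i) $a\rho a$ for $a\ne 0$, and $0\rho a$ never holds;\\
(ii) $a\rho(b\vee c)$ iff $a\rho b$ or $a\rho c$;\\
(iii) if $a\in\BB$ and $a\ll c$, then $a\ll b\ll c$ for some
$b\in\BB$;\\
(iv) if $a\rho b$, then $a\rho(b\wedge c)$ for some $c\in\BB$;\\
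(v) if $a\neq0$, then $b\ll a$ for some non-zero $b\in\BB$.
\smallskip

\noindent A region $c$ is {\em connected} if $a\rho b$ whenever
$c=a\vee b$ and $a,b\neq 0$.
\end{defi}

\begin{theorem}{\rm (\cite{R}; see \cite[Section 2]{D1})}\label{roeper}
If $X$ is a locally compact Hausdorff space, then
$\Psi^t(X)=(RC(X),\rho_X,CR(X))$ is a CLCA, where $a\rho_X b$ means
$a\cap b\ne\emptyset$. Every CLCA is isomorphic to one of this form, and
every isomorphism $\Psi^t(X)\to\Psi^t(Y)$ is induced by a homeomorphism.
\end{theorem}

In $\Psi^t(X)$, the relation $a\ll b$ means $a\subseteq\Int(b)$, and the
interior of a finite meet is the intersection of the interiors. A region
is connected iff it is connected as a subspace of $X$.

\begin{defi}\label{domain}
\rm A {\em convex domain} of dimension $n$ is either the sphere
$\Sn\subseteq\R^{n+1}$ or a non-empty open convex subset of an open
hemisphere. By central projection, domains of the second kind are the
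non-empty open convex subsets of $\R^n$. For a convex domain $\Omega$,
let $\hO$ be the cone of positive multiples of its points. A linear
functional $f$ on $\R^{n+1}$ {\em splits} $\Omega$ if it takes both
signs on it, and we put
$$H(\Omega)=\{\,\Omega\cap\{f\ge 0\}\mid f\mbox{ splits }\Omega\,\}
\subseteq RC(\Omega).$$
Two domains are {\em projectively equivalent} if a linear isomorphism
maps the cone of one onto the cone of the other. Thus $\Omega$ is
projectively equivalent to $\R^n$ iff $\hO$ is an open half-space.
\end{defi}

\begin{fact}\label{parfact}
Let $n\ge 2$ and let $\Omega\ne\Sn$ be a convex domain not projectively
equivalent to $\R^n$. Then there are $h,k_1,k_2\in H(\Omega)$ such that
$h\le k_1$, $h\le k_2$, and the boundaries of $k_1$ and $k_2$ are
distinct and have a common point outside $h$.
\end{fact}

\doc There are two linearly independent functionals $u,v$ which are
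positive on $\hO$. Choose a functional $f$ outside their span which
splits $\Omega$, and a point $q\in\Omega$ with $f(q)<0$. For suitable
$s,t>0$, the independent functionals $f+su$ and $f+tv$ vanish at $q$.
Let $h,k_1,k_2$ be defined by $f$, $f+su$, $f+tv$. \sqs

We need two classical results. In the first, $(a,b)$ is the set of
points strictly between $a$ and $b$ on their line. A subset of a real
vector space is {\em linearly open} if it meets every line in an open
subset of that line.

\begin{theorem}{\rm (\cite{V} in dimension three; \cite{Do,CK,Co})}
\label{coord}
Let $D$ be a set with a family of linearly ordered subsets, called
lines, such that:

\smallskip
\noindent{\rm(D1)} any two distinct points lie on exactly one line;\\
{\rm(D2)} every line is a non-empty, dense, Dedekind complete order
without endpoints;\\
{\rm(D3)} if $a,b,c$ are not collinear and $x\in(a,c)$, then $(x,b)$
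meets $(c,z)$ for each $z\in(a,b)$, and each $y\in(x,b)$ lies in $(c,z)$
for some $z\in(a,b)$;\\
{\rm(D4)} any three points lie in a proper subset of $D$ which contains
the line through any two of its points.
\smallskip

\noindent Then there is a bijection of $D$ onto a linearly open convex
subset of a real vector space which preserves and reflects betweenness.
\end{theorem}

\begin{theorem}{\rm (see \cite{Sh})}\label{fund}
Let $n\ge 2$. A homeomorphism between open convex subsets of $\R^n$
which maps collinear points to collinear points is the restriction of a
projective transformation.
\end{theorem}

\section{The Characterization of Euclidean Spaces and Spheres}

\begin{defi}\label{wsys}
\rm Let $(B,\rho,\BB)$ be a CLCA and let $H\subseteq B\setminus\{0,1\}$
be closed under complement. The elements of $H$ are called {\em
half-spaces}. The non-zero meets of finitely many half-spaces, including
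the empty meet $1$, are called {\em cells}. We call $(B,\rho,\BB,H)$ a
{\em Whitehead system} if the following axioms hold for all $h,k\in H$
and $a,b,c\in B$.

\smallskip
\noindent(W1) Every cell is connected.

\smallskip
\noindent(W2) Every bounded region lies below a bounded cell. If
$a\in\BB$ and $a\ll b$, then there are cells $c_i\le b$ and regions
$a_i\ll c_i$ $(i=1,\ldots,m)$ with $a\le a_1\vee\dots\vee a_m$.

\smallskip
\noindent(W3) If $a\ll c$, $h\wedge k\wedge c=0$ and
$(h\wedge a)\rho k$, then $k=h^*$.

\smallskip
\noindent(W4) If $c\in\BB$, $c\ll h$ and $c\not\le k$, then there is
$l\in H$ such that
$$h\wedge k\le l\le h\vee k,\qquad c\le l,\qquad c\,\rho\, l^*.$$

\noindent The {\em dimension} of the system is the supremum of the
numbers $r$ for which there are $h_0,h_1,\dots,h_r\in H$ with
$h_0\wedge g_1\wedge\dots\wedge g_r\neq 0$ for all choices of
$g_i\in\{h_i,h_i^*\}$. An {\em isomorphism} of Whitehead systems is an
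isomorphism of CLCAs which maps the half-spaces onto the half-spaces.
\end{defi}

\begin{pro}\label{models}
If $\Omega$ is a convex domain of dimension $n\ge 2$, then
$W(\Omega)=(\Psi^t(\Omega),H(\Omega))$ is a Whitehead system of
dimension $n$.
\end{pro}

\doc Cells are convex or equal to $\Sn$, which gives (W1). Every point
has small polytopal neighbourhoods. If $\Omega\subseteq\R^n$, every
compact subset of $\Omega$ lies in a polytope contained in $\Omega$; if
$\Omega=\Sn$, then $1$ is a bounded cell. This gives (W2). Two distinct
hyperplanes cross at each common point, which gives (W3).

For (W4), let $h$ and $k$ be defined by $f$ and $g$. If $k\ne h^*$, let
$l$ be defined by $f+tg$, where $t>0$ is the minimum of $-f/g$ on
$c\cap\{g<0\}$. If $k=h^*$, the first condition on $l$ is void, and we
argue in the same way with any $g$ which is independent of $f$ and
vanishes at an interior point of $c$.

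Finally, $n$ affine functions can take all combinations of non-zero
signs on an open subset of $\R^n$, and $n+1$ cannot. \sqs

\begin{theorem}{\rm (Main Theorem)}\label{main}
Let $n\ge3$ be an integer. Every Whitehead system of dimension $n$ is
isomorphic to $W(\Omega)$ for some convex domain $\Omega$ of dimension
$n$, and $\Omega=\Sn$ iff $1\in\BB$. Every isomorphism
$W(\Omega)\to W(\Omega')$ is induced by a projective equivalence. Thus
$\Omega\mapsto W(\Omega)$ gives a bijection between the $n$-dimensional
convex domains, up to projective equivalence, and the $n$-dimensional
Whitehead systems, up to isomorphism.
\end{theorem}

We postpone the proof to Section 3 and first draw the consequences.
Since every non-empty open convex subset of $\R^n$ is homeomorphic to
$\R^n$, the following one is immediate.

\begin{cor}\label{cortop}
Let $n\ge 3$. A CLCA is isomorphic to $\Psi^t(\R^n)$ (respectively,
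$\Psi^t(\Sn)$) iff it can be expanded to a Whitehead system of dimension
$n$ and $1\notin\BB$ (respectively, $1\in\BB$).
\end{cor}

\begin{cor}\label{corpar}
Let $n\ge3$. Up to isomorphism, exactly two Whitehead systems of
dimension $n$ satisfy the parallel axiom

\smallskip
\noindent{\rm(P)} any two half-spaces below a third one are comparable.
\smallskip

\noindent They are $W(\R^n)$, in which $1\notin\BB$, and $W(\Sn)$, in
which $1\in\BB$.
\end{cor}

\doc Both systems satisfy (P). In any other $W(\Omega)$, the half-spaces
$k_1^*$ and $k_2^*$ from Fact \ref{parfact} are incomparable and lie
below $h^*$. \sqs

Call a Whitehead system {\em homogeneous} if its automorphisms act
transitively on its half-spaces. The open unit ball
$\mathbb{K}^n\subseteq\R^n$ is the Klein model of hyperbolic space, and
$H(\mathbb{K}^n)$ is the set of hyperbolic half-spaces.

\begin{cor}\label{corhom}
Let $n\ge 3$. Up to isomorphism, the homogeneous Whitehead systems of
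dimension $n$ are $W(\Sn)$, $W(\R^n)$ and $W(\mathbb{K}^n)$.
\end{cor}

\doc These three systems are homogeneous. Let $W(\Omega)$ be homogeneous
with $\Omega\neq\Sn$. By Theorem \ref{main}, the Lie group $G$ of linear
maps of determinant $\pm1$ preserving $\hO$ is transitive on
$H(\Omega)$. It preserves the largest linear subspace $L$ of $\cl(\hO)$.
If $\dim L=n$, then $\Omega$ is projectively equivalent to $\R^n$. If
$0<\dim L<n$, then some functionals which split $\Omega$ vanish on $L$
and others do not, contrary to transitivity.

Let $L=0$. Then $\Omega$ is bounded in some affine chart, so $H(\Omega)$
is homeomorphic to $\mathbb{S}^{n-1}\times\R$ and is simply connected.
Hence the identity component $G_0$ is transitive, and the stabilizer
$G_h$ of a half-space $h$ in $G_0$ is connected. Choose a maximal
compact subgroup $K$ of $G_0$ containing a maximal compact subgroup of
$G_h$. A connected Lie group deformation retracts onto a maximal compact
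subgroup \cite[Chapter XV]{Ho}. By the exact homotopy sequences, the
inclusion of the orbit $Kh$ in $H(\Omega)$ is therefore a homotopy
equivalence.

By averaging, $K$ fixes a vector of $\hO$ and a functional which is
positive on $\cl(\hO)\setminus\{0\}$. So in a suitable chart $\Omega$ is
a bounded neighbourhood of $0$ and $K$ acts orthogonally. The map
$H(\Omega)\to\mathbb{S}^{n-1}$ which assigns to a half-space its unit
normal is an equivariant homotopy equivalence. Its restriction to $Kh$
is then a homotopy equivalence, and so is onto. Thus $K$ is transitive
on $\mathbb{S}^{n-1}$, and $\Omega$ is a ball. \sqs

\begin{exas}
\rm (a) The half-planes of the Moulton plane \cite{M} form a Whitehead
system of dimension $2$. For (W4), turn a line about a point or move it
through its parallel class. Desargues' theorem fails in this plane, so
the Main Theorem does not hold for $n=2$.

(b) The half-spaces of $\R^n$ whose boundaries are orthogonal to
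coordinate axes satisfy all axioms except (W4).

(c) For $n\ge3$, the traces of all half-spaces on $\R^n\setminus\{0\}$
satisfy all axioms except the first sentence of (W2).
\end{exas}

\section{The Proof of the Main Theorem}

The proof has five stages. We first perturb half-spaces and construct
segments. Next we improve (W4) to a rotation which passes exactly
through a given point. We then study intersections of hyperplanes and
show that they have no boundary points. This allows us to verify the
hypotheses of Theorem \ref{coord}, which settles the non-compact case.
In the compact case we finally construct antipodes and assemble the
sphere from two hemispheres.

We fix a Whitehead system of finite dimension $n\ge 3$. By Theorem
\ref{roeper} we may assume that its CLCA is $\Psi^t(X)$.

\begin{notas}\label{nota}
\rm For $h\in H$, let $h^+=\Int(h)$, $h^-=X\setminus h$, and let $h^0$
be the common boundary of these two open sets. We call $h^+$ an {\em
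open half-space} and $h^0$ a {\em hyperplane}. Hyperplanes are nowhere
dense. We regard $h$ as a function with values $+,0,-$ on $h^+,h^0,h^-$,
and write $-h$ for $h^*$. The interiors of cells are called {\em open
cells}.

We say that $h$ and $k$ {\em meet} if $k\ne\pm h$ and the set
$h^0\cap k^0$, called their {\em axis}, is non-empty. For any
$h,k\in H$, their {\em pencil} is
$$P(h,k)=\{l\in H\mid h^+\cap k^+\subseteq l^+,\
h^-\cap k^-\subseteq l^-\}.$$
It contains $h$ and $k$, and $P(l,m)\subseteq P(h,k)$ for all
$l,m\in P(h,k)$.
\end{notas}

In this language the axioms give the following statements.

\smallskip
\noindent(T1) The closure of every open cell is connected.

\smallskip
\noindent(T2) The open cells form a base, and every compact set lies in
an open cell with compact closure.

\smallskip
\noindent(T3) If $h$ and $k$ meet, then their axis lies in the closure
of each of the four sets $h^\pm\cap k^\pm$.

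\smallskip
\noindent(T4) If $c\in CR(X)$, $c\subseteq h^+$ and $c$ meets $k^-$,
then some $l\in P(h,k)$ is non-negative on $c$ and vanishes at a point
of $c$.
\smallskip

\noindent Only (T3) needs a comment. Suppose that a point $x$ of the
axis is not in $\cl(h^+\cap k^+)$. Choose neighbourhoods $a\ll c$ of $x$
with $h\wedge k\wedge c=0$. Then $x\in(h\wedge a)\cap k$, and (W3) gives
$k=-h$, a contradiction. The other three sets are treated by changing
signs.

\begin{lm}\label{signs}
Let $l\in P(h,k)$. If $l\ne h$, then $l$ agrees with $k$ on
$h^0\setminus k^0$. If $h$ and $k$ meet, then $l$ vanishes on their
axis.
\end{lm}

\doc Let $h(x)=0$ and, say, $k(x)=+$. Then $x\in\cl(h^+\cap k^+)$, so
$l(x)\ge0$ and $l\neq-h$. If $l(x)=0$, then (T3) gives points of
$h^+\cap l^-$ in the neighbourhood $k^+$ of $x$, which is impossible.
The second assertion follows directly from (T3). \sqs

\begin{lm}\label{comp}
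Let $h\ne k$, and let $F$ be a compact set disjoint from $h^0$. Then
some $l\in P(h,k)\setminus\{h\}$ agrees with $h$ on $F$ and with $k$ on
$h^0\setminus k^0$.
\end{lm}

\doc Choose $c\in CR(X)$ with
$F\cap h^+\subseteq\Int(c)\subseteq c\subseteq h^+$. If $c\le k$, put
$l_1=k$; otherwise let $l_1$ be given by (T4). In both cases
$l_1\in P(h,k)\setminus\{h\}$, and $l_1$ is positive on $F\cap h^+$. The
same argument for $-h$, $-l_1$ and $F\cap h^-$ gives
$l\in P(h,l_1)\setminus\{h\}$ which is negative on $F\cap h^-$. It is
positive on $F\cap h^+\subseteq h^+\cap l_1^+$. Now apply Lemma
\ref{signs}. \sqs

We say that such an $l$ is obtained by {\em composing $h$ with $k$,
keeping $F$}.

\begin{cor}\label{sep}
{\rm(a)} Every point lies in an open half-space. If $y\ne z$, then
$k(y)=+$ and $k(z)=-$ for some $k\in H$.

{\rm(b)} If $h(x)\ne0$ and $h(z)=0$, then $x$ and $z$ lie in a common
open half-space.
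\end{cor}

\doc (a) By (T2), there is $h$ with $h(y)=+$ and $h(z)\le0$. Since $X$
has more than one point, this proves the first assertion. If $h(z)=0$,
compose $h$ with a half-space negative at $z$, keeping $y$.

(b) Compose $h$ with a half-space whose value at $z$ is $h(x)$, keeping
$x$. \sqs

If $x$ and $y$ lie in a common open half-space, the {\em segment}
$[x,y]$ is the intersection of all open half-spaces containing both. We
put $(x,y)=[x,y]\setminus\{x,y\}$.

\begin{lm}\label{seg}
Let $x\neq y$ lie in a common open half-space, and let $h\in H$.

{\rm(a)} The segment $[x,y]$ is a continuum. Hence $h$ vanishes at a
point of $(x,y)$ if $h(x)=+$ and $h(y)=-$.

{\rm(b)} If $h(x)=h(y)=0$, then $h$ vanishes on $[x,y]$. If $h(x)=+$ and
$h(y)\ge0$, then $h$ is positive on $[x,y]\setminus\{y\}$.
\end{lm}

\doc (a) Let $z\notin[x,y]$. Some half-space is positive at $x,y$ and
non-positive at $z$. After a composition we may assume that it is
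negative at $z$. Together with (T2), this shows that $[x,y]$ is the
intersection of the compact sets $\cl(C)$, where $C$ ranges over the
relatively compact open cells containing $x$ and $y$. These sets form a
downward directed family of continua by (T1), so their intersection is a
continuum.

(b) Suppose that $h(x),h(y)\ge0$ and $h(z)=-$. If $h$ vanishes at $x$ or
$y$, compose it with a half-space positive at both, keeping
$\{x,y,z\}\setminus h^0$. In any case we get a half-space positive at
$x,y$ and negative at $z$, so $z\notin[x,y]$. Thus $h\ge0$ on $[x,y]$.
Applied to $h$ and $-h$, this gives the first assertion.

Now let $h(x)=+$ and $h(y)\ge 0$, and suppose that $h(z)=0$ for some
$z\in[x,y]\setminus\{y\}$. Then $h(y)=0$. Choose $k$ with $k(y)=+$ and
$k(z)=-$, and compose $h$ with $k$, keeping $x$. The result is positive
at $x,y$ and negative at $z$, a contradiction. \sqs

Call a set {\em convex} if any two of its points lie in a common open
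half-space and their segment lies in the set. Convex sets are connected.
By Lemma \ref{seg}, a set defined by prescribing the values of some
half-spaces is convex as soon as one prescribed value is non-zero. We
shall use these facts, and Lemma \ref{seg} itself, without further
reference.

\begin{lm}\label{pattern}
{\rm(a)} If $h_1,\dots,h_r$ take all $2^r$ combinations of the values
$+,-$ on a convex set, then they take all $3^r$ combinations of $+,0,-$
on it.

{\rm(b)} If $h$ and $k$ meet, then $k$ takes both signs on $h^0$ in
every neighbourhood of every point of their axis.
\end{lm}

\doc (a) Suppose that $h_i$ has opposite signs at two points, while the
other half-spaces have equal values there. Their segment contains a
point at which $h_i$ vanishes and the other values are unchanged. Use
induction on the number of zeros.

(b) Apply (T3) and (a) to a small open cell. \sqs

In particular, since $n\ge 2$, some two half-spaces meet.

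\begin{lm}\label{rigid}
Let $h$ and $k$ meet, with axis $E$. If $l$ and $m$ vanish on $E$ and
have a common zero outside $E$, then $m=\pm l$.
\end{lm}

\doc First let $l=h$. Suppose that $m\ne\pm h$ and that $y$ is a common
zero with, say, $k(y)=+$. By Lemma \ref{pattern}(b), $m$ takes both
signs on $h^0\cap k^+$. By the same lemma there is a point
$q\in h^0\cap k^-$, and it can be chosen with $m(q)\ne0$. Take
$u\in h^0\cap k^+$ with $m(u)=m(q)$. The segment $[u,q]$ lies in
$h^0\setminus m^0$ and meets $k^0$. So $m$ does not vanish on $E$, a
contradiction.

This settles the cases $l=\pm h$ and, by symmetry, $l=\pm k$. For any
other $l$, the case just proved shows that $l^0\cap k^0=E$. Thus $l$ and
$k$ meet with axis $E$, and we apply the first case to this pair. \sqs

\begin{pro}\label{exact}
If $h$ and $k$ meet, $h(x)=+$ and $k(x)=-$, then some $l\in P(h,k)$
vanishes at $x$. Consequently, every point of $X$ lies on a hyperplane
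containing the axis of $h$ and $k$.
\end{pro}

\doc Let $Q=h^+\cap k^-$. We first show that the following situation is
impossible:
\begin{equation}\label{cross}
l,m\in P(h,k),\quad u,v\in Q,\quad l(u)=m(v)=+,\quad l(v)=m(u)=-.
\end{equation}
If it occurs, then $l,m\notin\{h,k\}$ and $m\ne\pm l$. By Lemmas
\ref{signs} and \ref{rigid}, $m$ has no zero on the convex set
$l^0\cap Q$, so it has constant sign there. By Lemma \ref{pattern}(b),
there are points $s\in k^0\cap h^+$ and $t\in h^0\cap k^-$. By Lemma
\ref{signs}, $l$ and $m$ are positive at $s$ and negative at $t$. Both
$(v,s)$ and $(u,t)$ lie in $Q$ and meet $l^0$. But $m$ is positive on
the first set and negative on the second. This contradiction excludes
(\ref{cross}).

Suppose now that no member of $P(h,k)$ vanishes at $x$. Put
$$U=Q\cap\bigcup\{m^+\mid m\in P(h,k),\ m(x)=-\}.$$
Let $c'\in CR(X)$ be any neighbourhood of $x$ contained in $Q$. Applying
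(T4) to $-k$, $-h$ and $c'$, we get $m\in P(h,k)$ which is non-positive
on $c'$ and vanishes at a point of $c'$. Then $m(x)=-$, and that point
lies in $\cl(U)$. As $c'$ is arbitrarily small, $x\in\cl(U)$.

Fix such a neighbourhood $c'$ and let $c=\cl(U\cap\Int(c'))$. Then
$c\in CR(X)$ and $x\in c\subseteq Q$. By (T4), some $l_1\in P(h,k)$ is
non-negative on $c$ and vanishes at a point $y\in c$. By our assumption,
$l_1(x)=+$. Composing $l_1$ with $k$, keeping $x$, we get $l\in P(h,k)$
with $l(x)=+$ and $l(y)=-$. The neighbourhood $l^-$ of $y$ contains a
point $v\in U$. So there is $m\in P(h,k)$ with $m(x)=-$ and $m(v)=+$.
This is (\ref{cross}) with $u=x$, a contradiction.

The last assertion is trivial for points of $h^0\cup k^0$. For other
points it follows from Lemma \ref{signs}, after changing the signs of
$h$ and $k$ if necessary. \sqs

For $F\subseteq X$, let $\fl{F}$ be the intersection of all hyperplanes
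containing $F$; it is $X$ if there are none. This is a closure operator,
and $\fl{\emptyset}=\emptyset$ by Corollary \ref{sep}(a).

\begin{lm}\label{point}
If $x\ne z$ lie in a common open half-space $j^+$, then
$x\notin\fl{z}$.
\end{lm}

\doc By Proposition \ref{exact}, some $m\in H$ vanishes at $z$. We may
assume that $m(x)=0$, since otherwise we are done. Choose $k$ with
$k(x)=+$ and $k(z)=-$. Then $m$ and $k$ meet at a point of
$(x,z)\subseteq j^+$. By (T3), there are four points of $j^+$ at which
$m$ and $k$ take the four combinations of non-zero signs. Compose $m$
with $j$, keeping these points. The result $l$ is positive at $x$ and
$z$, and it meets $k$ by Lemma \ref{pattern}(a). By Proposition
\ref{exact}, some member of $P(l,k)$ vanishes at $z$. It is positive at
$x\in l^+\cap k^+$. \sqs

\begin{lm}\label{exch}
If $z\in\fl{F\cup\{x\}}\setminus\fl{F}$, then $x\in\fl{F\cup\{z\}}$.
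Moreover, $\fl{a,b,c}\ne X$ for all $a,b,c\in X$.
\end{lm}

\doc Suppose that $h$ vanishes on $F\cup\{z\}$ and $h(x)=+$. If
$F=\emptyset$, then Corollary \ref{sep}(b) and Lemma \ref{point} give
$z\notin\fl{x}$, a contradiction.

Let $F\ne\emptyset$. Choose $k$ which vanishes on $F$ but not at $z$.
Then $k(x)\ne0$, and we may assume that $k(x)=-$. The half-spaces $h$
and $k$ meet, so some $l\in P(h,k)$ vanishes at $x$. By Lemma
\ref{signs}, $l$ vanishes on $F$ and $l(z)=k(z)\ne0$. This contradicts
$z\in\fl{F\cup\{x\}}$.

Since $n\ge3$, Lemma \ref{pattern}(a) gives three half-spaces and four
points at which they take the values $(0,0,0)$, $(+,0,0)$, $(+,+,0)$ and
$(+,+,+)$. None of these points is in the span of the preceding ones. By
the exchange property just proved and Steinitz's lemma, three points
cannot span $X$. \sqs

The next assertion extends Lemma \ref{pattern}(b) to any number of
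hyperplanes. It is the reason why straight lines can be prolonged.

\begin{pro}\label{two}
Let $F=m_1^0\cap\dots\cap m_r^0$ and $z\in F$. If $h(z)=0$ and $h$ does
not vanish identically on $F$, then $h$ takes both signs on $F$ in every
neighbourhood of $z$.
\end{pro}

\doc We use induction on $r$. For $r=0$, where $F=X$, the assertion is
clear. Let $r\ge1$ and let $C$ be a convex open neighbourhood of $z$.
Take $x\in F$ with, say, $h(x)=+$. By Corollary \ref{sep}(b), the
segment $[x,z]$ is defined. It is a continuum in $F$, so after moving
$x$ along it we may assume that $x\in C$. Suppose, for a contradiction,
that $h\ge0$ on $F\cap C$.

Put $m=m_r$ and $Y=C\cap m_1^0\cap\dots\cap m_{r-1}^0$. The set $Y$ is
convex and $F\cap C=Y\cap m^0$. If $m$ vanishes on $Y$, the induction
hypothesis for $h$ gives a contradiction at once. Otherwise, by the
induction hypothesis, $m$ takes both signs on $Y$.

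The half-spaces $h$ and $m$ meet. Let $E$ be their axis, so that
$z\in E$ and $x\in m^0\setminus E$. Let $w\notin m^0$. By Proposition
\ref{exact} and Lemma \ref{rigid}, there is a half-space vanishing on
$E\cup\{w\}$, it is unique up to sign, and it has no zero on
$m^0\setminus E$. Denote it by $l_w$, choosing the sign so that
$l_w(x)=+$. Then $l_w$ is positive on the convex set $m^0\cap h^+$, and
therefore
\begin{equation}\label{nonneg}
l_w\ge0\quad\mbox{on }Y\cap m^0.
\end{equation}
By the induction hypothesis, $l_w$ is negative somewhere on $Y$. By
(\ref{nonneg}), the convex set $Y\cap l_w^-$ misses $m^0$. So $m$ has a
constant sign on this set, which we call the {\em type} of $w$.

If $w\in Y$, its type is $m(w)$. For otherwise the segment from $w$ to a
point of $Y\cap l_w^-$ would meet $m^0$ at a point where $l_w$ is
negative, contrary to (\ref{nonneg}). Hence both types occur. By Lemma
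\ref{pattern}(b), each $l_w$ vanishes at some $w'\in m^+$, and then
$l_{w'}=l_w$. So both types occur in $m^+$.

We claim that the type is locally constant on $m^+$. Let $w\in m^+$ and
$b\in Y\cap l_w^-$. Compose $l_w$ with $m$ and with $-m$, keeping $b$
and $x$, and call the results $l'$ and $l''$. Both vanish on $E$, are
negative at $b$ and are positive at $x$, while $l'(w)=+$ and $l''(w)=-$.
In particular they meet. For each $w'\in m^+$ sufficiently close to $w$,
Proposition \ref{exact} gives a member of $P(l',l'')$ vanishing at $w'$.
It vanishes on $E$ and is positive at $x$, so it is $l_{w'}$. It is also
negative at $b$. Thus $w'$ has type $m(b)$, as does $w$.

Since $m^+$ is connected, we have reached a contradiction. \sqs

By a {\em chart} we mean an open half-space or, if $X$ is not compact,
also $X$ itself. Every finite subset of a chart lies in an open
half-space; for the chart $X$ this follows from (T2). So charts are open
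and convex.

\begin{lm}\label{chain}
Let $D$ be a chart. If an intersection of hyperplanes meets $D$, then at
most $n$ of these hyperplanes have the same intersection with $D$.
\end{lm}

\doc Otherwise we can choose $h_1,\dots,h_{n+1}$ such that the sets
$F_0=D$ and $F_i=F_{i-1}\cap h_i^0$ are non-empty and strictly
decreasing. By Proposition \ref{two}, $h_i$ takes both signs on
$F_{i-1}$ arbitrarily near each point of $F_i$. Start from a point of
$F_{n+1}$ and move it successively into $F_n,\dots,F_0$, each time so
little that the non-zero signs already obtained are preserved. In this
way we obtain all $2^{n+1}$ combinations of non-zero signs at points of
$D$. These finitely many points lie in an open half-space, contrary to
the definition of $n$. \sqs

\begin{pro}\label{lines}
Let $D$ be a chart, and call the sets $\fl{x,y}\cap D$, for distinct
$x,y\in D$, its lines. Each line has a linear order whose open intervals
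are the sets $(u,v)$ defined above and whose open rays are relatively
open. With these orders, $D$ satisfies {\rm(D1)--(D4)}.
\end{pro}

\doc (D1) follows from Lemmas \ref{point} and \ref{exch}. For
$a,b,c\in D$, the set $\fl{a,b,c}\cap D$ contains the line through any
two of its points. By Lemma \ref{exch} it lies in a hyperplane, so it is
a proper subset of the open set $D$. This gives (D4).

Let $\ell$ be a line; it is convex. For $z\in\ell$, Lemma \ref{point}
gives $h$ which vanishes at $z$ but not on all of $\ell$. For any such
$h$, (D1) gives $\ell\cap h^0=\{z\}$. Therefore, for
$u,v\in\ell\setminus\{z\}$,
\begin{equation}\label{btw}
z\in(u,v)\quad\mbox{iff}\quad h(u)=-h(v).
\end{equation}
So the two {\em sides} $\ell\cap h^+$ and $\ell\cap h^-$ of $z$ do not
depend on $h$. They are open in $\ell$, and each of them together with
$z$ is convex. Both are non-empty, by Lemma \ref{chain} and Proposition
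\ref{two}.

{\em Exactly one of three distinct points $x,y,z\in\ell$ lies between
the other two.} If $z\in(x,y)$, then $[x,z]$ misses the side of $z$
containing $y$, so $y\notin(x,z)$. Thus at most one point lies between
the others. Suppose that $z\notin(x,y)$ and $x\notin(y,z)$. Take
$q\notin\fl{x,z}$. By Lemma \ref{exch}, there are $h$ vanishing at $q,z$
with $h(x)=+$, and $k$ vanishing at $q,x$ with $k(z)=-$. By (\ref{btw}),
$h(y)=+$ and $k(y)=-$. As $h$ and $k$ meet, some $l\in P(h,k)$ vanishes
at $y$. By Lemma \ref{signs}, $l(x)=+$ and $l(z)=-$. Hence $y\in(x,z)$.

Fix $a\in\ell$ and a side $S_a$ of $a$. For $z\ne a$, let $S_z$ be the
side of $z$ not containing $a$ if $z\in S_a$, and the side containing
$a$ otherwise. Put $z<w$ iff $w\in S_z$. For distinct $z,w$, exactly one
of $z<w$ and $w<z$ holds. This is clear if one of them is $a$, and
otherwise it follows from the preceding paragraph applied to $a,z,w$. If
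$z<w$, then the connected set $S_w\cup\{w\}$ misses $z$ and meets $S_z$,
so it lies in $S_z$. Hence $<$ is transitive. Its open rays are the
sides, and by (\ref{btw}) its open intervals are the sets $(u,v)$. It
has no endpoints because all sides are non-empty. It is dense and
Dedekind complete because $\ell$ is connected and its rays are open.
This proves (D2).

For (D3), let $a,b,c\in D$ be non-collinear and $x\in(a,c)$. By Lemma
\ref{exch}, a hyperplane which contains a line of
$\Pi=\fl{a,b,c}\cap D$, but not all of $\Pi$, meets $\Pi$ exactly in
that line.

Let $z\in(a,b)$. Choose $h$ vanishing at $x,b$ with $h(a)=+$. Then
$h(c)=-$ and $h(z)=+$, so $(c,z)$ meets the line $xb$. By symmetry,
$(x,b)$ meets the line $cz$. These two lines are distinct, so the two
intersection points coincide.

Now let $y\in(x,b)$. Choose $k$ vanishing at $c,y$ with $k(x)=+$. Then
$k(a)=+$ and $k(b)=-$, so the line $cy$ contains a point $z\in(a,b)$. By
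the preceding paragraph, $(c,z)$ meets $(x,b)$. The common point lies on
the distinct lines $cy$ and $xb$, so it is $y$. \sqs

Say that $h$ {\em splits} $D$ if it takes both signs on $D$. If it does
not, then $D$ lies in $h^+$ or in $h^-$. If $X$ is not compact, let
$D_0=X$. If $X$ is compact, let $D_0=h_0^+$, where $h_0,h_1,\dots,h_n$
are as in the definition of dimension.

\begin{pro}\label{embed}
There is a homeomorphism $\psi$ of $D_0$ onto an open convex set
$\Omega\subseteq\R^n$ such that $h\mapsto\psi(h\cap D_0)$ is a bijection
from the half-spaces which split $D_0$ onto $H(\Omega)$.
\end{pro}

\doc By Proposition \ref{lines} and Theorem \ref{coord}, we may identify
$D_0$, as a set with betweenness, with a linearly open convex set
$\Omega$. We may assume that its affine hull is the whole vector space
$V$.

Let $h$ split $D_0$. The sets $h^+\cap D_0$ and $h^-\cap D_0$ are
disjoint and convex. They are linearly open, since each meets every line
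of $D_0$ in an open ray, the whole line or the empty set. By the
Hahn--Banach theorem, some affine function $f_h$ is positive on the
first and negative on the second. A point $z\in h^0\cap D_0$ is the only
zero of $h$ on the line joining it to a point of $h^+\cap D_0$. On that
line $h$ takes both signs, so $f_h(z)=0$. Thus $h$ is the sign of $f_h$
on $D_0$. Two half-spaces which split $D_0$ and agree on it are equal,
by (T3).

Some $n$ half-spaces take all combinations of non-zero signs on $D_0$,
so $\dim V\ge n$. By Lemmas \ref{point} and \ref{chain}, each $z\in D_0$
is the only common zero in $D_0$ of at most $n$ half-spaces. Since
$\Omega$ is linearly open, it follows that $\dim V=n$, and that the
functions $f_h$ vanishing at $z$ span the space $A_z$ of all affine
functions vanishing at $z$.

Let $f_h,f_k\in A_z$ be independent, and let $f$ be a non-zero linear
combination of them. Choose $x\in\Omega$ with $f(x)=0$ outside the axis
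of $h$ and $k$. By Proposition \ref{exact}, some $l$ vanishes at $x$ and
on this axis. Then $f_l$ is proportional to $f$. So the real multiples
of the functions $f_h\in A_z$ form a linear subspace, which must be
$A_z$. Thus every member of $H(\Omega)$ comes from a half-space.

Finally, by (T2), the non-trivial traces of open half-spaces generate
the topology of $D_0$. They also generate the Euclidean topology of
$\Omega$. \sqs

If $X$ is not compact, then every half-space splits $D_0=X$, and our
system is isomorphic to $W(\Omega)$. It remains to consider the compact
case.

\begin{lm}\label{anti}
If $X$ is compact, then for every $x\in X$ there is a unique $x'\in X$
with $h(x')=-h(x)$ for all $h\in H$.
\end{lm}

\doc Uniqueness follows from Corollary \ref{sep}(a). Choose $h$ with
$h(x)=0$, and a point $p\in h^+$. The set $\ell=\fl{x,p}\cap h^+$
contains $(x,p)$. By Lemmas \ref{point} and \ref{exch}, it is a line of
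the chart $h^+$. Choose $k$ which vanishes at $p$ but not on $\ell$.
Then $k(x)\ne0$, and we may assume that $k(x)=+$.

The ray $\ell\cap\{k\le0\}$ has no second endpoint, so it is not
compact. It is closed in $h^+$. Hence its closure in $X$ contains a
point $x'\in h^0\cap\fl{x,p}$. As $k(x')\le0$, we have $x'\ne x$. Also
$x'\in\fl{x}$, since otherwise Lemma \ref{exch} would give
$p\in\fl{x,x'}\subseteq h^0$. By the same lemma, $x$ and $x'$ lie on the
same hyperplanes. By Lemma \ref{point}, no open half-space contains
both. \sqs

\begin{pro}\label{sphere}
If $X$ is compact, then the system is isomorphic to $W(\Sn)$.
\end{pro}

\doc By Lemma \ref{anti}, $h^+\subseteq k^+$ implies
$h^-\subseteq k^-$, and hence $h=k$. So every $h\ne\pm h_0$ splits
$D_0=h_0^+$. Let $\psi:D_0\to\Omega$ be as in Proposition \ref{embed}.

Suppose that $\Omega$ is not projectively equivalent to $\R^n$, and take
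$h,k_1,k_2$ as in Fact \ref{parfact}, regarded as members of $H$. Then
$h^+\cap h_0^+\subseteq k_i^+$. Passing to antipodes, we get
$h^-\cap h_0^-\subseteq k_i^-$. Thus $k_1,k_2\in P(h,h_0)$. The set
$h^0\cap D_0$ is closed in $D_0$, and it is not compact, being a
hyperplane section of $\Omega$. So its closure meets $h_0^0$, and $h$
meets $h_0$. Now $k_1$ and $k_2$ vanish on the axis of $h$ and $h_0$,
and have a common zero in $D_0$. Lemma \ref{rigid} gives $k_2=\pm k_1$,
a contradiction.

We may therefore regard $\Omega$ as an open hemisphere of $\Sn$. Extend
$\psi$ to $X_0=X\setminus h_0^0$ by $\psi(x')=-\psi(x)$. Then $\psi(X_0)$
is the complement of an equator. The half-spaces $h\in H$ correspond
bijectively to the non-zero linear functionals $f_h$ on $\R^{n+1}$, up
to positive multiples, and $h(x)$ is the sign of $f_h(\psi(x))$ for all
$x\in X_0$.

For $x\in X$ and $y\in\Sn$, write $x\sim y$ if there is no $h\in H$ with
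$h(x)=+$ and $f_h(y)<0$. This relation is closed and contains the graph
of $\psi$. By density and compactness, it projects onto both $X$ and
$\Sn$. We claim that
\begin{equation}\label{final}
x\sim y\quad\mbox{implies}\quad h(x)=\mathrm{sign}\,f_h(y)
\mbox{ for all }h\in H.
\end{equation}
Up to replacing $h$ by $-h$, there are two cases to exclude.

Let $h(x)=+$ and $f_h(y)=0$. Choose $k$ with $f_k(y)<0$ and compose $h$
with $k$, keeping $x$. The result $l$ lies in $P(h,k)\setminus\{h\}$. So
$f_l$ is non-negative wherever $f_h$ and $f_k$ are both positive, and
hence $f_l=\alpha f_h+\beta f_k$ with $\alpha\ge0$ and $\beta>0$. Then
$l(x)=+$ and $f_l(y)<0$, contrary to $x\sim y$.

Let $h(x)=0$ and $f_h(y)<0$. Choose a finite set
$F\subseteq X_0\cap h^-$ such that $y$ is a positive linear combination
of the points of $\psi(F)$. Compose $h$ with a half-space positive at
$x$, keeping $F$. The result $l$ again satisfies $l(x)=+$ and
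$f_l(y)<0$.

This proves (\ref{final}). In both spaces a point is determined by its
signs, so $\sim$ is the graph of a bijection $X\to\Sn$. The graph is
closed, so the bijection is a homeomorphism. By (\ref{final}), it maps
$H$ onto $H(\Sn)$. \sqs

Propositions \ref{embed} and \ref{sphere} prove the first assertion of
Theorem \ref{main}, since $X$ is compact iff $1\in\BB$. By Theorem
\ref{roeper}, an isomorphism $W(\Omega)\to W(\Omega')$ is induced by a
homeomorphism. It preserves hyperplanes, and hence collinearity. If
$\Omega\neq\Sn$, it is a projective equivalence by Theorem \ref{fund}.
If $\Omega=\Sn$, it commutes with the antipodal map, and the same
theorem applied to an open hemisphere shows that it is induced by a
linear map. Together with Proposition \ref{models}, this completes the
proof of the Main Theorem.

\end{document}
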